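\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\resf{\mathbb F}
\newcommand\HAC{\mathbb{HA}}
\newcommand\XX{\mathcal X}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cQ{\mathcal Q}
\newcommand\Fil{\mathcal F}
\newcommand\diff{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
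\newcommand\defeq{\mathrel{:=}}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\begin{document}
\title{Analytic cyclic homology is a localising invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Analytic cyclic homology was designed as a rigid cohomology for
  noncommutative algebras over the residue field of a complete discrete
  valuation ring of characteristic zero.  We prove that it is the restriction
  of a localising invariant of dg categories, and that this invariant is a
  homotopy limit of localising invariants that commute with all filtered
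  colimits.  In particular, analytic cyclic homology is invariant under derived
  equivalences and extends to schemes.  We then compute it for the group
  algebra of any group that satisfies the Farrell--Jones Conjecture.  In
  residue characteristic~$p$, the answer is the sum of the homology groups of
  the centralisers of the $p$-regular elements.
\end{abstract}

\maketitle

\section{Introduction}

Non-Archimedean analytic cyclic homology was constructed by Corti\~nas, Meyer
and Mukherjee~\cite{CMM}, as part of a programme, begun in~\cite{CCMT}, to
extend rigid cohomology to noncommutative algebras.  Meyer and
Mukherjee~\cite{MM} then defined it for algebras over the residue field and
showed that dagger algebra liftings compute it.  It is known to be homotopy
invariant, matrix stable and excisive.  The other theories that serve as
cohomology for noncommutative spaces have a property of a different kind.
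Algebraic K-theory, cyclic homology~\cite{Keller}, and topological periodic
homology, which is the noncommutative form of crystalline cohomology~\cite{PV},
are \emph{localising invariants}: they depend only on the dg category of
perfect complexes, and they turn Verdier quotients into exact triangles.  The
construction of analytic cyclic homology by tensor algebras, tubes and growth
conditions shows no trace of this.  To our knowledge, even its invariance under
derived equivalences has been open.

We fix a complete discrete valuation ring~$V$ with uniformiser~$\pi$, residue
field~$\resf$ of characteristic $p\ge0$, and fraction field~$F$ of
characteristic zero.  In this article, we show that analytic cyclic homology is
a localising invariant.  To every dg category~$\cC$ over~$V$ and every real
number~$\lambda$ in an interval $(0,\lambda_\infty)$ we attach a $\Z/2$-graded
complex $\HAC^\lambda(\cC)$ of $F$-vector spaces.  Each functor~$\HAC^\lambda$
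is Morita invariant, localising and homotopy invariant, and it commutes with
all filtered colimits (Theorem~\ref{the:localising}).  For every unital
$\resf$-algebra~$A$, with no finiteness assumption, there is a natural
isomorphism
\begin{equation}
  \label{eq:main}
  \HA_*(A)\cong H_*\Bigl(\holim_{\lambda\to\lambda_\infty}\HAC^\lambda(A)\Bigr)
\end{equation}
(Theorem~\ref{the:comparison}).  So the right hand side extends analytic cyclic
homology to all dg categories over~$\resf$, and hence to schemes and to
noncommutative spaces that are not affine.

The compatibility with filtered colimits is the main point.  If an algebra has
infinitely many relations, then its dagger completion contains convergent series
that involve all of them.  We prove that, for fixed~$\lambda$, such series do
not contribute to homology.  This is what makes localisation work.  It also
means that each~$\HAC^\lambda$ factors through the category of localising
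motives of~\cite{BGT}, so that theorems about all finitary localising invariants
become available.

We use this to compute analytic cyclic homology for group algebras.  Let~$G$ be
a group that satisfies the Farrell--Jones Conjecture in the form proven by
Bunke, Kasprowski and Winges~\cite{BKW}.  Examples are hyperbolic groups,
finite-dimensional CAT(0)-groups, virtually solvable groups, mapping class
groups, and all their subgroups.  Then
\begin{equation}
  \label{eq:groups}
  \HA_i(\resf[G])\cong\HA_i(V[G]^\dagger)
  \cong\bigoplus_{(g)}\ \bigoplus_{n\equiv i\bmod 2}H_n(Z_G(g);F),
\end{equation}
where $(g)$ runs through the conjugacy classes of elements of finite order not
divisible by~$p$, and $Z_G(g)$ is the centraliser (Theorem~\ref{the:groups}).
The group may have $p$-torsion and need not be finitely generated, and no bound
on its Dehn function or its homological dimension is required.  This is an
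analogue of the computations of Burghelea~\cite{Burghelea} for group algebras in
characteristic zero and of Puschnigg~\cite{Puschnigg:KK} for Banach algebras of
hyperbolic groups.  Mukherjee~\cite{Mukherjee} has studied the Hochschild and
periodic cyclic homology of dagger completed group algebras.  Such results do
not determine analytic cyclic homology, which differs from the periodic theory
in general (see~\cite{MM:local}).

Several ideas below come from earlier work.  Cyclic homology was computed from
free dg resolutions by Feigin and Tsygan~\cite{FT}, the $X$-complex is due to
Cuntz and Quillen~\cite{CQ}, and Lemma~\ref{lem:graded} is a quantitative form
of an argument of Goodwillie~\cite{Goodwillie}.  Over the complex numbers, the
closest relative of our continuity theorem is the limit theorem for local cyclic
homology of Puschnigg~\cite{Puschnigg:local}.  Efimov's refined cyclic
theories~\cite{Efimov} are finitary localising invariants in which
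overconvergent functions appear.  They suggested to us that growth conditions
and continuity might be compatible, but we do not use them.  We do not prove
that our invariants agree with his, or with rational topological periodic
homology on smooth and proper dg categories.  Nor do we claim that the homotopy
limit in~\eqref{eq:main} commutes with filtered colimits.

\bigskip

The sections are arranged as follows.  Section~\ref{sec:preparations} introduces
the completions that we use, recalls cell categories and their $X$-complexes,
and states the results of \cite{CMM,MM} that we need.

Section~\ref{sec:definition} defines $\HAC^\lambda$ by completing the
$X$-complexes of the finite pieces of a cell resolution.  We show that it is
invariant under quasi-isomorphisms and vanishes on categories whose objects are
contractible.  The latter is where the bound $\lambda<\lambda_\infty$ enters.

Section~\ref{sec:continuity} proves the continuity theorem: for a cell category
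with infinitely many generators and a length function, completing the whole
$X$-complex gives the same homology as completing its finite pieces.

In Section~\ref{sec:localisation}, we deduce that the dg quotient of a cell
category~$T$ by a set of objects~$S$ yields an exact triangle
\[
  \HAC^\lambda(T_S)\to\HAC^\lambda(T)\to\HAC^\lambda(T/S)\to\HAC^\lambda(T_S)[1].
\]
Morita invariance follows from this.

Section~\ref{sec:comparison} proves~\eqref{eq:main}.  We first treat
torsion-free $V$-algebras with suitable filtrations.  An $\resf$-algebra need
not lift to such an algebra.  We show, however, that it is always a quotient of
one by an $H$-unital ideal, and localising invariants satisfy excision for these
ideals.

Section~\ref{sec:groups} is devoted to group algebras.

\subsection{Some notation}

Let $\abs{\cdot}$ be the absolute value on~$F$.  Put
\[
  \lambda_\infty\defeq\abs{p}^{-1/(2p-2)}\quad\text{if }p>0,\qquad
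  \lambda_\infty\defeq1\quad\text{if }p=0.
\]
There is a constant~$c$ such that, for all $n\ge1$,
\begin{equation}
  \label{eq:factorial}
  \abs{1/n}\le n^c,\qquad
  \lambda_\infty^{-2n}\le\abs{n!}\le c\,n^c\lambda_\infty^{-2n}.
\end{equation}
The letter~$\lambda$ always denotes a real number with
$0<\lambda<\lambda_\infty$.  Dg categories are small, $V$-linear and graded
homologically.  We view a unital algebra as a dg category with one object, and
anything $\resf$-linear as $V$-linear.  The unitalisation of an algebra~$R$
is~$R^+$.  A \emph{supercomplex} is a $\Z/2$-graded chain complex of $F$-vector
spaces.  Undecorated tensor products are over~$V$.

\section{Preparations}
\label{sec:preparations}

\subsection{Lengths and completions}

\begin{definition}
  \label{def:measured}
  A \emph{measured module} is a $\Z$-graded $V$-module~$Z$ with an exhaustive
  filtration $0=\Fil_{-1}\subseteq\Fil_0\subseteq\Fil_1\subseteq\dotsb$ by graded
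  submodules such that each $\Fil_n/\Fil_{n-1}$ is free of finite rank.  Choose a
  homogeneous basis adapted to the filtration.  The \emph{length} $\ell(e)$ of a
  basis vector~$e$ is the least~$n$ with $e\in\Fil_n$.  For $\rho>1$, let
  $Z^\lambda_\rho$ be the completion of $Z\otimes F$ in the norm
  \[
    \norm[\Big]{\sum c_ee}_\rho\defeq
    \max_e{}\abs{c_e}\,\rho^{\ell(e)}\lambda^{\max\{\deg e,0\}},
  \]
  and let $Z^\lambda\defeq\bigcup_{\rho>1}Z^\lambda_\rho$, graded by the parity
  of the degree.
\end{definition}

The norms do not depend on the basis, and $Z^{\lambda'}\subseteq Z^\lambda$ for
$\lambda\le\lambda'$.  We call a linear map $Z\otimes F\to Z'\otimes F$
\emph{moderate} if there is~$c$ such that the image of each basis vector~$e$ is a
combination of basis vectors~$e'$ with
\[
  \ell(e')\le c\,\ell(e)+c,\qquad -c\le\deg e'-\deg e\le c,
\]
whose coefficients have absolute value at most $(\ell(e)+2)^c$.  For each
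$\rho>1$, such a map is bounded from $Z^\lambda_\rho$ to $(Z')^\lambda_{\rho'}$
if $\rho'$ is close enough to~$1$.  So it extends to a map
$Z^\lambda\to(Z')^\lambda$.  In particular, moderate contracting homotopies and
moderate splittings of exact sequences survive the completion.

\subsection{Cell categories}

\begin{definition}
  A dg category~$T$ is a \emph{cell category} if its underlying graded category
  is the $V$-linear path category of a graded quiver, whose arrows we call
  \emph{letters}, and the relation ``$y$ occurs in~$dx$'' on the letters is well
  founded.  It is \emph{finite} if it has finitely many objects and letters.  It
  is \emph{measured} if it has finitely many objects and each letter~$x$ has a
  length $\ell(x)\ge1$, such that there are finitely many letters of each length
  and all paths in~$dx$ are shorter than~$x$.  Here the length of a path is the
  sum of the lengths of its letters.
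\end{definition}

A finite cell category can always be measured, and any cell category is the
directed union of its finite cell subcategories.  A dg functor between measured
cell categories has \emph{linear growth} if there is~$c$ such that it maps each
letter~$x$ to a combination of paths of length at most $c\,\ell(x)$.  This is
automatic if the source is finite.

Any dg category~$\cC$ has a functorial \emph{cell resolution} $Q\cC\to\cC$.
Start with the objects of~$\cC$ and no letters.  Then, countably many times,
adjoin a letter~$x$ with $dx=z$ and $x\mapsto a$ for each homogeneous cycle~$z$
built so far and each homogeneous morphism~$a$ in~$\cC$ whose boundary is the
image of~$z$.  The functor $Q\cC\to\cC$ is the identity on objects and a
surjective quasi-isomorphism on morphisms, and~$Q$ commutes with filtered
colimits.

\subsection{The X-complex}

Let~$T$ be a cell category.  Let $M\defeq\bigoplus_o T(o,o)$, where~$o$ runs
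through the objects.  Let~$N$ be the commutator quotient of the bimodule of
noncommutative $1$-forms on~$T$, with its universal derivation~$D$ of degree~$0$,
which kills the identity morphisms.  Both $M$ and~$N$ are chain complexes for the
differential~$d$ of~$T$.  There are chain maps
\[
  \beta\colon N\to M,\quad a\,Dc\mapsto[a,c],\qquad
  \gamma\colon M\to N,\quad a\mapsto Da,
\]
with $\beta\gamma=0$ and $\gamma\beta=0$.  The \emph{$X$-complex} of~$T$ is
\[
  X(T)\defeq M\oplus N[1],\qquad
  \partial(m,y)\defeq(dm+\beta y,\ -dy+\gamma m).
\]
It is a $\Z/2$-graded complex, and it is natural for dg functors.

The closed paths form a basis of~$M$, and the elements
$x_1\dotsm x_{j-1}\,Dx_j$ for closed paths $x_1\dotsm x_j$ with $j\ge1$ form a
basis of~$N$.  So a basis vector of~$M$ is a cyclic word with a marked vertex,
and a basis vector of~$N$ is a cyclic word with a marked letter.  If we identify
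$x_1\dotsm x_{j-1}\,Dx_j$ with $x_1\dotsm x_j$, then
\begin{equation}
  \label{eq:tau}
  \beta=1-\tau,\qquad\gamma=1+\tau+\dotsb+\tau^{j-1}
\end{equation}
on paths with $j$~letters, where~$\tau$ moves the last letter to the front, with
the Koszul sign.  If~$T$ is measured, then $X(T)$ is a measured module
and~$\partial$ is moderate.  We write $X^\lambda(T)$ for its completion.  This
supercomplex is natural for dg functors of linear growth.

\subsection{Analytic cyclic homology}
\label{sec:recall}

A \emph{tower} is a projective system of supercomplexes with a countable cofinal
index set.  A morphism of towers is a \emph{pro-equivalence} if it induces an
isomorphism of projective systems on homology.  It then induces a
quasi-isomorphism of homotopy limits.  We write~$\simeq$ for a zigzag of
pro-equivalences.

The analytic cyclic complex $\HAC(D)$ of a dagger algebra~$D$ is defined
in~\cite{CMM}, and the complex $\HAC(A)$ of an $\resf$-algebra~$A$ is defined
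in~\cite{MM}.  We only use their underlying towers, whose homotopy limits have
homology~$\HA_*$.  We need the following results.

\begin{enumerate}[label=\textup{(HA\arabic*)}]
\item \label{HA1}
  \cite[Section~4.4]{CMM} The tower $\HAC(D)$ is naturally isomorphic to the
  tower of the spaces
  \[
    \Omega_m(D)\defeq F\otimes\bigcup_W\prod_{n\ge0}
    \pi^{-\floor{n/2m}}\,\overline{\Omega}{}^nW,\qquad m\ge1.
  \]
  Here~$W$ runs through the bounded submodules of~$D$, and
  $\overline{\Omega}{}^nW$ is the module of completed noncommutative $n$-forms
  with entries in~$W$.  The boundary map is that of Cuntz and
  Quillen~\cite{CQ}.  It is $b-(1+\kappa)\diff$ on odd forms and
  $B-\sum_{i<n}\kappa^{2i}b$ on forms of degree~$2n$, where~$\kappa$ is the
  Karoubi operator.
\item \label{HA2}
  \cite{MM} If~$D$ is a dagger algebra and the quotient bornology on $D/\pi D$ is
  the fine one, then naturally $\HAC(D)\simeq\HAC(D/\pi D)$.
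\item \label{HA3}
  \cite{MM} On $\resf$-algebras, $\HAC$ is invariant under polynomial
  homotopies, and it sends extensions to exact triangles.  Hence it is invariant
  under square-zero extensions.
\end{enumerate}

\section{Definition of the invariants}
\label{sec:definition}

For a finite cell category~$T$, the supercomplex $X^\lambda(T)$ does not depend
on the lengths of the letters, and it is natural for all dg functors.  For any
cell category~$T$, let
\[
  \XX^\lambda(T)\defeq\varinjlim X^\lambda(T'),
\]
where~$T'$ runs through the finite cell subcategories of~$T$.  Finite cell
categories are finitely presented.  So~$\XX^\lambda$ is natural for all dg
functors between cell categories, and it commutes with filtered colimits.

\begin{definition}
  For a dg category~$\cC$, let $\HAC^\lambda(\cC)\defeq\XX^\lambda(Q\cC)$.
\end{definition}

These supercomplexes form a tower as $\lambda$ increases to~$\lambda_\infty$.

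\subsection{Gradings}

A function~$\nu$ from the letters of a cell category to~$\N$ extends additively
to paths.  We call its value the \emph{weight}.

\begin{lemma}
  \label{lem:graded}
  Let~$T$ be a measured cell category with a weight that is preserved by~$d$.
  For $n\ge1$, the part of $X(T)\otimes F$ of weight~$n$ has a contracting
  homotopy~$h_n$ that does not increase lengths and changes degrees by at
  most~$3$, such that $(2n)^2h_n$ is defined over~$V$.
\end{lemma}

\begin{proof}
  In this proof, $M$ and~$N$ denote the parts of weight~$n$, tensored with~$F$.
  By~\eqref{eq:tau}, $\ker\beta=\gamma M$ and $\ker\gamma=\beta N$.  Let
  $M'\defeq\beta N$ and let $q\colon M\to M/M'$ be the quotient map.
  Let~$\theta$ be the derivation that multiplies a path by its weight, and define
  \[
    \iota\colon N\to M/M',\qquad\iota(a\,Dc)\defeq q(a\,\theta(c)).
  \]
  This map commutes with~$d$, and $\iota\gamma=nq$.  So $N=\gamma M\oplus N'$
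  with $N'\defeq\ker\iota$, and $\beta$ restricts to an isomorphism $N'\to M'$.
  The subspace $X'\defeq M'\oplus N'[1]$ is a subcomplex.

  The operator~$\tau$ permutes the closed paths up to sign.  Choose a path~$w$ in
  each orbit, and let $k\ge1$ be minimal with $\tau^kw=\pm w$.  If the sign
  is~$+$, then put $\sigma(q(w))\defeq w$ and
  $s(\tau^iw)\defeq-(1+\tau+\dotsb+\tau^{i-1})w$ for $0\le i<k$.  If the sign
  is~$-$, then~$q$ vanishes on the orbit, and we put
  $s\defeq\frac12(1+\tau+\dotsb+\tau^{k-1})$ there.  This defines a
  section~$\sigma$ of~$q$ and a map $s\colon M\to N$ with $\beta s=1-\sigma q$.
  The map $n^{-1}\gamma\sigma\iota$ is the projection onto $\gamma M$ along~$N'$.
  Let
  \[
    g(m,y)\defeq\bigl(n^{-1}\sigma\iota y,\ (1-n^{-1}\gamma\sigma\iota)sm\bigr).
  \]
  Then~$g$ preserves lengths, $2ng$ is defined over~$V$, and~$g$ is a contracting
  homotopy for the boundary map $\beta+\gamma$.  Hence
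  $\partial g+g\partial=1+f$, where~$f$ is the anticommutator of~$g$ with
  $(d,-d)$.

  On~$X'$, the map~$g$ is the inverse of $\beta\colon N'\to M'$.  On the
  quotient by~$X'$, it induces $n^{-1}\iota$.  Both maps commute with~$d$.
  So~$f$ vanishes on~$X'$ and has values in~$X'$, and $f^2=0$.  Since~$f$
  commutes with~$\partial$, we may take $h_n\defeq g(1-f)$.
\end{proof}

\begin{corollary}
  \label{cor:graded}
  Let~$T$ be a cell category with a weight that is preserved by~$d$, and
  let~$T_0$ be its part of weight~$0$.  Then
  $\XX^\lambda(T_0)\to\XX^\lambda(T)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
  We may assume~$T$ finite.  Then the weight is bounded by a multiple of the
  length, and $\bigoplus_{n\ge1}h_n$ is moderate by~\eqref{eq:factorial}.
\end{proof}

\subsection{Invariance under quasi-isomorphisms}

A \emph{quasi-isomorphism} of dg categories is a dg functor that is bijective on
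objects and a quasi-isomorphism on all morphism complexes.

\begin{proposition}
  \label{pro:quasi-iso}
  If $f\colon T\to T'$ is a quasi-isomorphism of cell categories, then
  $\XX^\lambda(f)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
  Build~$T''$ from~$T$ by adjoining two letters $y_a$ and~$dy_a$ for each
  homogeneous morphism~$a$ of~$T'$.  Extend~$f$ to $r\colon T''\to T'$ by
  $y_a\mapsto a$.  The number of new letters is a weight on~$T''$.  So
  $T\to T''$ induces a quasi-isomorphism on~$\XX^\lambda$ by
  Corollary~\ref{cor:graded}.  It is also a quasi-isomorphism itself.  Thus~$r$ is
  a surjective quasi-isomorphism, and it has a section~$s$, built by induction on
  the letters of~$T'$.  It follows that $\XX^\lambda(f)$ is surjective on
  homology.

  We have shown this for any quasi-isomorphism of cell categories.  So
  $\XX^\lambda(s)$ is surjective on homology as well.  It is injective because
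  $rs=\id$.  Hence $s$, $r$ and~$f$ all induce isomorphisms.
\end{proof}

As a result, $\HAC^\lambda(\cC)$ may be computed from any cell category with a
quasi-isomorphism to~$\cC$.  For instance, $\HAC^\lambda(V)$ is quasi-isomorphic
to~$F$ in even degree.

\subsection{Contractible objects}

\begin{proposition}
  \label{pro:contractible}
  If the identity morphism of each object of a cell category~$T$ is a boundary,
  then $\XX^\lambda(T)$ is acyclic.
\end{proposition}

\begin{proof}
  Let $V\langle\eps\rangle$ be the free algebra on one letter of degree and
  length~$1$ with $d\eps=1$.  There is a quasi-isomorphism to~$T$ from a disjoint
  union of copies of $V\langle\eps\rangle$.  So it suffices to treat
  $T=V\langle\eps\rangle$.  Put $\eta_j\defeq\eps^{j-1}D\eps$.  The even part of
  $X(T)$ has the basis $\eps^{2j},\eta_{2j+1}$ for $j\ge0$, and~$\partial$
  vanishes on it.  The odd part has the basis $\eps^{2j+1},\eta_{2j+2}$, and
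  \[
    \partial\eta_{2j+2}=2\eps^{2j+2}-\eta_{2j+1},\qquad
    \partial\bigl(\eps^{2j+1}+(2j+1)\eta_{2j+2}\bigr)
    =\eps^{2j}+2(2j+1)\eps^{2j+2}.
  \]
  We must therefore invert $1+A$ on the completed span of the~$\eps^{2j}$, where
  $A\eps^{2j}\defeq2(2j+1)\eps^{2j+2}$.  We have
  \[
    A^k\eps^{2j}=k!\cdot4^k\binom{j+k-1/2}{k}\eps^{2j+2k},
  \]
  and the factor after~$k!$ is an integer.  So
  $\norm{A^k}_\rho\le\abs{k!}(\lambda\rho)^{2k}$.  This tends to~$0$
  by~\eqref{eq:factorial} once $\lambda\rho<\lambda_\infty$.
\end{proof}

\section{Continuity}
\label{sec:continuity}

A measured cell category~$T$ has two supercomplexes.  An element of
$\XX^\lambda(T)$ involves finitely many letters, whereas an element of
$X^\lambda(T)$ may involve all of them.

\begin{theorem}
  \label{the:continuity}
  For any measured cell category~$T$, the inclusion
  $\XX^\lambda(T)\to X^\lambda(T)$ is a quasi-isomorphism.
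\end{theorem}

\begin{proof}
  Let $L\ge1$.  The letters of length less than~$L$ generate a finite cell
  subcategory~$T_{<L}$, and these subcategories exhaust~$T$.  Let
  $Y(L)\defeq X(T)/X(T_{<L})$.  The cokernel of the inclusion in the theorem is
  the inductive limit of the complexes $Y(L)^\lambda_\rho$ for $L\to\infty$ and
  $\rho\to1$.  So it suffices to prove the following: given $\rho>1$, for all
  large~$L$, each cycle in $Y(L)^\lambda_{\rho^2}$ is a boundary in
  $Y(L)^\lambda_\rho$.

  Give a letter~$x$ the weight $\nu(x)\defeq\floor{\ell(x)/L}$.  The
  differential does not increase the weight because
  $\floor{a/L}+\floor{b/L}\le\floor{(a+b)/L}$.  Write $d=d_0+d_1$, where $d_0$
  preserves the weight and~$d_1$ lowers it.  Then $(T,d_0)$ is a measured cell
  category as in Lemma~\ref{lem:graded}, and $Y(L)$ has a basis consisting of the
  basis vectors of positive weight.  Let $h\defeq\bigoplus_{n\ge1}h_n$ be the
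  contracting homotopy for $(T,d_0)$.  On $Y(L)\otimes F$, we have
  \[
    \partial h+h\partial=1+f,\qquad f\defeq d_1h+hd_1,
  \]
  where~$d_1$ also denotes its contribution to~$\partial$.  The chain map~$f$
  lowers the weight.  So the sum
  \[
    H\defeq h\sum_{j\ge0}(-f)^j
  \]
  is finite on each vector, and it is a contracting homotopy for
  $Y(L)\otimes F$.  It does not increase lengths.

  Let~$e$ be a basis vector of weight~$n$.  Each term of $hf^j(e)$ passes through
  a sequence of weights $n=n_0>n_1>\dotsb>n_j\ge1$, and~$h$ is applied at most
  twice in each of these weights.  Since they are distinct,
  $(2^nn!)^4H(e)$ is defined over~$V$.  The degree changes by at most
  $4j+3\le4n$.  By~\eqref{eq:factorial}, there is a constant $C\ge1$, which
  depends only on $V$ and~$\lambda$, such that
  \[
    \norm{H(e)}_\rho\le C^n\norm{e}_\rho\le C^{\ell(e)/L}\norm{e}_\rho.
  \]
  If~$L$ is so large that $C^{1/L}\le\rho$, then the right hand side is at most
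  $\norm{e}_{\rho^2}$.  So~$H$ extends to a bounded map
  $Y(L)^\lambda_{\rho^2}\to Y(L)^\lambda_\rho$.  It is a null-homotopy for the
  inclusion.
\end{proof}

\section{Localisation}
\label{sec:localisation}

Let~$T$ be a cell category and~$S$ a set of objects.  The full
subcategory~$T_S$ on~$S$ is again a cell category.  Its letters are the nonempty
paths that start and end in~$S$ and do not meet~$S$ in between.  If~$T$ is
measured, then so is~$T_S$.  But~$T_S$ is rarely finite, even if~$T$ is.  This is
why we need Theorem~\ref{the:continuity}.

Let $X(T)^S\subseteq X(T)$ be the subcomplex spanned by the basis vectors whose
closed path meets~$S$.  The map $X(T_S)\to X(T)$ has values in~$X(T)^S$.

\begin{lemma}
  \label{lem:subdivision}
  If~$T$ is measured, then $X^\lambda(T_S)\to(X(T)^S)^\lambda$ is a
  quasi-isomorphism.
\end{lemma}

\begin{proof}
  Let $y=x_1\dotsm x_r$ be a letter of~$T_S$, and let~$a$ be a path in~$T_S$ such
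  that $ay$ is closed.  Put
  \[
    e_i\defeq a\,x_1\dotsm x_{i-1}(Dx_i)x_{i+1}\dotsm x_r\in N,\qquad
    v_i\defeq\tau^{r-i}(ay)\in M.
  \]
  Then $\beta e_i=v_i-v_{i-1}$ for $1\le i\le r$.  As $(a,y)$ varies, the~$e_i$
  form a basis for the $N$-part of~$X(T)^S$.  The~$v_i$ with $0<i<r$ are, up to
  sign, the closed paths that meet~$S$ but are not based in~$S$.  The image of
  $X(T_S)$ is spanned by the closed paths based in~$S$, which include $v_0$
  and~$v_r$, and by the elements $a\,Dy=e_1+\dotsb+e_r$.

  So $X(T_S)\to X(T)^S$ is injective with a moderate splitting.  On its cokernel,
  $\beta$ is bijective with the moderate inverse $v_i\mapsto e_1+\dotsb+e_i$.
  And~$\gamma$ vanishes there because $\gamma v_i=\gamma(ay)$.  Since~$\beta$
  commutes with~$d$, its inverse is a contracting homotopy for the cokernel.
\end{proof}

Drinfeld's dg quotient $T/S$ arises from~$T$ by adjoining a letter $\eps_o$ of
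degree~$1$ with $d\eps_o=\id_o$ for each $o\in S$.  It is a cell category.  The
morphism complexes of~$T$ consist of free $V$-modules.  So $\Perf(T/S)$ is the
idempotent completion of the Verdier quotient of $\Perf(T)$ by $\Perf(T_S)$
(see~\cite{Drinfeld}).

\begin{proposition}
  \label{pro:quotient}
  The square
  \[
    \begin{tikzcd}
      \XX^\lambda(T_S)\ar[r]\ar[d]&\XX^\lambda(T)\ar[d]\\
      \XX^\lambda(T_S/S)\ar[r]&\XX^\lambda(T/S)
    \end{tikzcd}
  \]
  is homotopy cocartesian, and $\XX^\lambda(T_S/S)$ is acyclic.
\end{proposition}

\begin{proof}
  The second claim is Proposition~\ref{pro:contractible}.  For the first one, we
  may assume~$T$ finite by passing to a filtered colimit.  Then all four
  categories are measured, with $\ell(\eps_o)=1$, and $T_S/S=(T/S)_S$.  By
  Theorem~\ref{the:continuity}, we may replace $\XX^\lambda$ by~$X^\lambda$.  By
  Lemma~\ref{lem:subdivision}, we may then replace the left column by the
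  completions of $X(T)^S$ and $X(T/S)^S$.  Now both horizontal maps are
  injective.  They have the same cokernel, namely, the completed span of the
  basis vectors whose path avoids~$S$.
\end{proof}

A dg functor is a \emph{Morita equivalence} if it induces an equivalence
on~$\Perf$.  Inverting these turns the category of dg categories into the
$\infty$-category of small, idempotent complete, $V$-linear stable
$\infty$-categories (see~\cite{Cohn}).  A \emph{localising invariant} is a
functor from this $\infty$-category to a stable one that sends exact sequences to
exact triangles.  It is \emph{finitary} if it commutes with filtered colimits.

\begin{theorem}
  \label{the:localising}
  For each $\lambda\in(0,\lambda_\infty)$, the functor $\HAC^\lambda$ is a
  finitary localising invariant with values in the derived $\infty$-category of
  supercomplexes.  If a dg category~$\cC$ has an extra $\N$-grading,
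  with part~$\cC_0$ of weight~$0$, then
  $\HAC^\lambda(\cC_0)\to\HAC^\lambda(\cC)$ is a quasi-isomorphism.  In
  particular, so is $\HAC^\lambda(\cC)\to\HAC^\lambda(\cC\otimes V[t])$.
\end{theorem}

\begin{proof}
  First let $\cC_S\subseteq\cC$ be a full subcategory whose inclusion is a Morita
  equivalence, and let $T\defeq Q\cC$.  All objects of $T/S$ are contractible.  So
  $\HAC^\lambda(\cC_S)\to\HAC^\lambda(\cC)$ is a quasi-isomorphism by Propositions
  \ref{pro:quasi-iso}, \ref{pro:contractible} and~\ref{pro:quotient}.

  Now let $f\colon\cC\to\cC'$ be any Morita equivalence.  Let~$\cC''$ have as
  objects the disjoint union of the objects of $\cC$ and~$\cC'$, with morphism
  complexes pulled back from~$\cC'$.  Then~$f$ is the composite of a
  quasi-isomorphism onto a full subcategory of~$\cC''$, the inclusion of this
  subcategory, and the obvious retraction $\cC''\to\cC'$.  That inclusion and the
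  inclusion of~$\cC'$ in~$\cC''$ are Morita equivalences.  So $\HAC^\lambda(f)$ is
  a quasi-isomorphism.

  Any exact sequence is Morita equivalent to one of the form $T_S\to T\to T/S$.
  So Proposition~\ref{pro:quotient} shows that $\HAC^\lambda$ is localising.  It
  is finitary because $Q$ and~$\XX^\lambda$ commute with filtered colimits, and
  these are homotopy colimits both for dg categories and for supercomplexes.

  If~$\cC$ is $\N$-graded, then we build a cell resolution~$T$ using only
  elements of pure weight.  Its part of weight~$0$ resolves~$\cC_0$, and
  Corollary~\ref{cor:graded} applies.
\end{proof}

\section{Comparison with analytic cyclic homology}
\label{sec:comparison}

\subsection{The cyclic bicomplex}

\begin{definition}
  A \emph{measured algebra} is a possibly non-unital dg algebra~$R$ that is a
  measured module with $\Fil_0=0$, $\Fil_n\cdot\Fil_m\subseteq\Fil_{n+m}$ and
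  $d\Fil_n\subseteq\Fil_{n-1}$.  We give the unit of~$R^+$ length~$0$.  A
  homomorphism has \emph{linear growth} if it maps $\Fil_n$ to~$\Fil_{cn}$ for
  some~$c$ and all~$n$.
\end{definition}

For a dg algebra~$E$, let
\[
  \CC(E)\defeq\bigoplus_{j\ge1}E^{\otimes j}[j-1]\oplus E^{\otimes j}[j]
\]
be its cyclic bicomplex, rolled up to a $\Z/2$-graded complex.  The boundary map
consists of the Hochschild boundary~$b$ on the first summands and the bar
boundary~$-b'$ on the second ones, both including the differential of~$E$, and
of the maps $1-t$ and $\sum_{i<j}t^i$ between them.  If~$E$ is concentrated in
degree~$0$, then this is the complex $(\Omega E,b+B)$ of noncommutative forms.
If~$E$ is a measured cell algebra or the unitalisation of a measured algebra,
then we give $a_1\otimes\dotsb\otimes a_j$ the length $j+\sum\ell(a_i)$, and we
write $\CC^\lambda(E)$ for the completion.

\begin{lemma}
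  \label{lem:bicomplex}
  For a measured cell category~$T$ with one object, there is a zigzag of
  quasi-isomorphisms between $X^\lambda(T)$ and $\CC^\lambda(T)$.  It is natural
  in~$\lambda$ and for homomorphisms of linear growth.
\end{lemma}

\begin{proof}
  Let $T\langle\eps\rangle$ be the dg quotient of~$T$ by its only object, and let
  $Y\defeq X(T\langle\eps\rangle)/X(T)$.  The complex
  $X^\lambda(T\langle\eps\rangle)$ is acyclic by Theorem~\ref{the:continuity} and
  Proposition~\ref{pro:contractible}.  So $X^\lambda(T)$ is naturally
  quasi-isomorphic to $Y^\lambda[-1]$.

  The basis vectors of~$Y$ are the marked cyclic words that contain~$\eps$.
  Let~$N'$ be spanned by those of the form $a\,Dx$ with a letter~$x$ of~$T$.  Then
  $Y'\defeq\beta N'\oplus N'[1]$ is a subcomplex of~$Y$.  Removing the
  letters~$\eps$ from a cyclic word leaves a disjoint union of intervals.  The
  basis vectors of~$N'$ are the edges of these intervals, the closed paths are
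  their vertices, and~$\beta$ sends an edge to the difference of its end points.
  Hence~$\beta$ maps~$N'$ isomorphically onto a complement for the span of the
  closed paths that end in~$\eps$, and the inverse and the splitting are
  moderate.  Since~$\gamma$ vanishes on $\beta N'$, it follows that
  $Y^\lambda\to(Y/Y')^\lambda$ is a quasi-isomorphism.

  The quotient $Y/Y'$ has a basis consisting of the elements
  \[
    a_1\eps\,a_2\eps\dotsm a_j\eps,\qquad a_1\eps\,a_2\eps\dotsm a_j\,D\eps
  \]
  for $j\ge1$ and paths $a_i$ in~$T$.  Since $d\eps=1$, the differential~$d$ acts
  as~$b$ on the first kind and as~$b'$ on the second kind.  The maps $\beta$
  and~$\gamma$ become $1-t$ and $\sum_{i<j}t^i$.  So $Y/Y'=\CC(T)[1]$, and the
  lengths agree.
\end{proof}

\begin{proposition}
  \label{pro:bicomplex}
  For a measured algebra~$R$, there is a zigzag of quasi-isomorphisms between
  $\HAC^\lambda(R^+)$ and $\CC^\lambda(R^+)$.  It is natural in~$\lambda$ and for
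  homomorphisms of linear growth.
\end{proposition}

\begin{proof}
  Let $\cQ R$ be the cobar construction on the bar coalgebra of~$R$
  (see~\cite[Chapter~2]{LV}).  It is the free non-unital algebra on letters
  $\langle a_1|\dotsb|a_n\rangle$ for basis vectors~$a_i$ of~$R$.  We give such a
  letter the length $n-1+\sum\ell(a_i)$.  Then $\cQ R$ is a measured algebra and
  $(\cQ R)^+$ is a measured cell algebra.  The counit $c_R\colon\cQ R\to R$ is a
  quasi-isomorphism that does not increase lengths.  By
  Proposition~\ref{pro:quasi-iso}, Theorem~\ref{the:continuity} and
  Lemma~\ref{lem:bicomplex}, $\HAC^\lambda(R^+)$ is naturally quasi-isomorphic to
  $\CC^\lambda((\cQ R)^+)$.  It remains to show that~$c_R$ induces a
  quasi-isomorphism on~$\CC^\lambda$.

  The cyclic bicomplex of a dg algebra depends only on its bar
  coalgebra~\cite{Quillen}.  So it is natural for $A_\infty$-morphisms, by
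  formulas with integer coefficients.  The canonical $A_\infty$-morphism
  $s_R\colon R\to\cQ R$ has the components
  $(a_1,\dotsc,a_n)\mapsto\pm\langle a_1|\dotsb|a_n\rangle$.  We extend it to a
  strictly unital $A_\infty$-morphism between the unitalisations.  The induced map
  on cyclic bicomplexes preserves degrees and does not increase lengths, so that
  it extends to~$\CC^\lambda$.  We have
  \[
    c_R\circ s_R=\id,\qquad s_R\circ c_R=\cQ(c_R)\circ s_{\cQ R}.
  \]
  The first equation shows that~$c_R$ is surjective on the homology
  of~$\CC^\lambda$.  Both $\cQ(c_R)$ and~$c_{\cQ R}$ are quasi-isomorphisms
  $(\cQ\cQ R)^+\to(\cQ R)^+$ of linear growth between measured cell algebras.  By
  the three results just quoted, they induce quasi-isomorphisms
  on~$\CC^\lambda$.  Then so does $s_{\cQ R}$, being a section of~$c_{\cQ R}$.  Now
  the second equation shows that~$c_R$ is injective on homology.
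\end{proof}

\subsection{Torsion-free algebras}

Let~$R$ be a measured algebra concentrated in degree~$0$.  Let $D(R)$ be the
union of the modules
\[
  W_r\defeq\prod_e\pi^{\floor{\ell(e)/r}}Ve,\qquad r\ge1,
\]
where~$e$ runs through the basis, with the bornology generated by the~$W_r$.
These modules are $\pi$-adically complete and satisfy $\pi W_rW_r\subseteq W_r$
and $D(R)\cap\pi^{-1}W_r\subseteq W_{2r}$.  So $D(R)$ is a dagger algebra.  Any
element of~$W_r$ is the sum of an element of~$\Fil_{2r}$ and an element
of~$\pi W_{2r}$.  So $D(R)/\pi D(R)$ is $R/\pi R$ with the fine bornology.

\begin{definition}
  An \emph{admissible algebra} is a torsion-free $V$-algebra~$R$ together with a
  directed family of measured subalgebras~$R_\alpha$ with union~$R$, such that
  each $R/R_\alpha$ is torsion-free and the inclusions $R_\alpha\to R_{\alpha'}$
  have linear growth.  A morphism is a homomorphism that maps each~$R_\alpha$
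  with linear growth to one of the chosen subalgebras of the target.
\end{definition}

The maps $D(R_\alpha)\to D(R_{\alpha'})$ are injective modulo~$\pi$.  So they are
injective with torsion-free cokernel.  Hence
$D(R)\defeq\bigcup_\alpha D(R_\alpha)$ is again a dagger algebra whose reduction
is $R/\pi R$ with the fine bornology.

\begin{example}
  \label{exa:group}
  A group algebra $V[G]$ is admissible.  We use the finitely generated
  subgroups, and as length we take the word length plus~$1$.  Here $D(V[G])$ is
  the dagger completion $V[G]^\dagger$ of $V[G]$ with the fine bornology.
\end{example}

\begin{theorem}
  \label{the:flat}
  For an admissible algebra~$R$, there are natural pro-equivalences
  \[
    \bigl(\HAC^\lambda(R^+)\bigr)_\lambda\simeq\HAC(D(R)^+)\simeq\HAC(R^+/\pi R^+).
  \]
\end{theorem}

\begin{proof}
  The second one is~\ref{HA2}.  For the first one, we use
  Proposition~\ref{pro:bicomplex} and~\ref{HA1}.  Both $\HAC^\lambda(R^+)$ and
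  $\Omega_m(D(R)^+)$ are the inductive limits of their values on the~$R_\alpha$,
  and the comparison below is natural and uniform in~$\alpha$.  So we may assume
  that~$R$ is measured.  Let $Z\defeq\CC(R^+)=\Omega(R^+)$.  The degree of a basis
  vector is its degree as a differential form.

  We first compare the underlying spaces.  For $0<\theta<1$, let $Z^\theta$ be the
  completion in Definition~\ref{def:measured}.  If $\theta\ge\abs{\pi}^{1/2m}$,
  then $Z^\theta\subseteq\Omega_m(D(R)^+)$.  Conversely, let
  $\theta\le\abs{\pi}^{1/2m+\delta}$ with $\delta>0$.  Given~$r$, there is~$r'$
  with $\floor{l/r}\ge(l+1)/r'-\delta$ for all $l\ge0$.  So the coefficient of a
  basis vector~$e$ in an element of
  $\pi^{-\floor{n/2m}}\,\overline{\Omega}{}^n(W_r^+)$ has valuation at least
  \[
    \ell(e)/r'-\delta(n+1)-n/2m.
  \]
  This implies $\Omega_m(D(R)^+)\subseteq Z^\theta$.  Thus $\HAC(D(R)^+)$ is
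  isomorphic to the tower $(Z^\theta)_{\theta<1}$ with the Cuntz--Quillen
  boundary map.

  Next we compare the boundary maps.  We follow \cite[Sections 3 and~6]{CQ} and
  keep track of denominators.  The operators $b$, $\diff$ and
  $\kappa=1-b\diff-\diff b$ are defined over~$V$ and do not increase lengths,
  and~$\kappa$ commutes with $b$ and~$\diff$.  On forms of degree~$n\ge1$,
  \begin{gather*}
    (\kappa^n-1)(\kappa^{n+1}-1)=0,\qquad\kappa^nb=b,\qquad
    \kappa^{n+1}\diff=\diff,\\
    B=(1+\kappa+\dotsb+\kappa^n)\diff.
  \end{gather*}
  So $Z\otimes F$ is the direct sum of the generalised eigenspace~$Z_+$
  of~$\kappa$ for the eigenvalue~$1$, the eigenspace~$Z_-$ for~$-1$, and a
  subspace~$Z'$ on which $1-\kappa^2$ is invertible.  On $n$-forms, the three
  projections and the inverse of $1-\kappa^2$ on~$Z'$ are polynomials in~$\kappa$
  whose denominators divide a fixed power of $2n(n+1)$.  So they are moderate.

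  On $Z_-\oplus Z'$, we have $B=0$, and $(1-\kappa)^{-1}\diff$ is a contracting
  homotopy for~$b$.  The Cuntz--Quillen boundary is contracted on~$Z'$ by
  $(\kappa^2-1)^{-1}(b-(1+\kappa)\diff)$, applied to even forms.  It is contracted
  on~$Z_-$ by $-\diff/2n$, applied to forms of degree $2n-1$.  All these
  homotopies are moderate.  So we may restrict both complexes to~$Z_+$.

  On~$Z_+$, we have $\kappa b=b$ and $\kappa\diff=\diff$.  So the Cuntz--Quillen
  boundary is $b-2\diff$ on odd forms and $B-nb$ on forms of degree~$2n$.
  Multiplication by $(-1)^nn!$ in the degrees $2n$ and $2n+1$ turns it into
  $b+B$.  By~\eqref{eq:factorial}, this multiplication is an isomorphism
  $Z^\theta\to Z^\lambda$ for $\lambda=\theta\lambda_\infty$.
\end{proof}

\subsection{Algebras over the residue field}

We use the excision theorem of Tamme~\cite{Tamme} and
Land--Tamme~\cite{LT:pullbacks} in its $V$-linear form
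(see~\cite[Theorem~1.1]{LT:pushouts}).  It says the following.  Let $E_0$ be the
homotopy pullback of unital $V$-algebra maps $E_1\to E_3\leftarrow E_2$.  If
$E_1\otimes^{\mathbf L}_{E_0}E_2\to E_3$ is a quasi-isomorphism, then any
localising invariant sends this square to a homotopy pullback square.

\begin{theorem}
  \label{the:comparison}
  For every unital $\resf$-algebra~$A$, there is a natural pro-equivalence
  $(\HAC^\lambda(A))_\lambda\simeq\HAC(A)$.  Hence
  \[
    \HA_*(A)\cong H_*\Bigl(\holim_{\lambda\to\lambda_\infty}\HAC^\lambda(A)\Bigr).
  \]
\end{theorem}

\begin{proof}
  Let~$P$ be the free unital $V$-algebra on the set~$A$.  Adjoin central elements
  $t^q$ for $q\in\Q$ with $t^qt^{q'}=t^{q+q'}$, and extend $P\to A$ to a
  surjection $\varphi\colon P[t^\Q]\to A[t^\Q]$.  Let
  \[
    U\defeq\varphi^{-1}\Bigl(\bigoplus_{q\ge0}At^q\Bigr),\qquad
    J\defeq\varphi^{-1}\Bigl(\bigoplus_{q>0}At^q\Bigr).
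  \]
  Then~$U$ is a torsion-free algebra and~$J$ is an ideal with $U/J=A$.  The algebra
  $P[t^\Q]$ is the union of the subalgebras $P_\Sigma[t^{\pm1/n}]$, where
  $P_\Sigma$ is generated by a finite set $\Sigma\subseteq A$.  In such a
  subalgebra, we give $w\,t^{j/n}$ for a word~$w$ with $k$~letters the length
  $1+k+\max\{j,-j\}$.  Intersecting these subalgebras and their filtrations with
  $U$ and~$J$ makes $U$ and~$J$ admissible.  All this is functorial in~$A$.

  We have $t^q\in J$ for $q>0$ and $J=\bigcup_{q>0}t^qJ$.  So the bar complex
  $(J^{\otimes n},b')_{n\ge1}$ is the union of the subcomplexes
  $t^qJ\otimes J^{\otimes(n-1)}$.  The inclusion of such a subcomplex is
  null-homotopic through
  \[
    t^qx_1\otimes x_2\otimes\dotsb\otimes x_n\mapsto
    t^q\otimes x_1\otimes x_2\otimes\dotsb\otimes x_n.
  \]
  Thus the bar complex is acyclic.  Since~$J$ is flat over~$V$, this means that
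  $V\otimes^{\mathbf L}_{J^+}J=0$ and $V\otimes^{\mathbf L}_{J^+}V=V$.  The
  ideal~$J$ acts trivially on $U^+/J\cong A\times V$.  Hence
  $V\otimes^{\mathbf L}_{J^+}U^+=A\times V$.  So the excision theorem applies to
  the square
  \[
    \begin{tikzcd}
      J^+\ar[r]\ar[d]&U^+\ar[d]\\
      V\ar[r]&A\times V
    \end{tikzcd}
  \]
  and to each~$\HAC^\lambda$.  Since $\HAC^\lambda$ preserves finite products, the
  cone of the lower row is quasi-isomorphic to $\HAC^\lambda(A)$.  With
  Theorem~\ref{the:flat} and~\ref{HA3}, we get
  \begin{align*}
    \bigl(\HAC^\lambda(A)\bigr)_\lambda
    &\simeq\cone\bigl(\HAC^\lambda(J^+)\to\HAC^\lambda(U^+)\bigr)_\lambda\\
    &\simeq\cone\bigl(\HAC(J^+/\pi J^+)\to\HAC(U^+/\pi U^+)\bigr)\\
    &\simeq\cone\bigl(\HAC(J/\pi J)\to\HAC(U/\pi U)\bigr).
  \end{align*}
  Finally, $\pi U\subseteq J$.  So $J/\pi J\to J/\pi U$ is a square-zero extension,
  and $J/\pi U$ is the kernel of $U/\pi U\to A$.  By~\ref{HA3}, the last cone is
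  pro-equivalent to $\HAC(A)$.
\end{proof}

Non-unital algebras reduce to unital ones by~\ref{HA3}.  Homotopy limits preserve
exact triangles, so that we obtain the following.

\begin{corollary}
  The functor $\cC\mapsto\holim_\lambda\HAC^\lambda(\cC)$ is a homotopy invariant
  localising invariant of dg categories over~$\resf$ that extends analytic cyclic
  homology.  In particular:
  \begin{enumerate}
  \item two unital $\resf$-algebras whose derived categories are
    $\resf$-linearly equivalent have isomorphic analytic cyclic homology;
  \item analytic cyclic homology extends from affine schemes to quasi-compact,
    quasi-separated schemes over~$\resf$, and it satisfies Nisnevich descent.
  \end{enumerate}
\end{corollary}

\begin{proof}
  In the first case, the two algebras are Morita equivalent as dg categories
  by~\cite{Rickard}.  For the second claim, apply the functor to the dg category
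  of perfect complexes; localising invariants satisfy Nisnevich descent by the
  argument of Thomason and Trobaugh~\cite{TT}.
\end{proof}

\section{Group algebras}
\label{sec:groups}

Let~$G$ be a group and $H\subseteq G$ a subgroup.  Let $V[G\ltimes G/H]$ be the
$V$-linearised action groupoid of~$G$ on~$G/H$.  It is Morita equivalent to
$V[H]$.  A localising invariant~$E$ and a family of subgroups give an
\emph{assembly map}
\begin{equation}
  \label{eq:assembly}
  \hocolim_{G/H}E(V[G\ltimes G/H])\to E(V[G]),
\end{equation}
where the homotopy colimit is taken over the orbit category of the family
(see~\cite{DL}).  We call~$G$ a \emph{Farrell--Jones group} if this map is an
equivalence for the family of virtually cyclic subgroups and all finitary
localising invariants~$E$ with values in a compactly generated stable
$\infty$-category.  The groups listed in the introduction have this property.
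This follows by applying \cite[Theorems 1.4 and~1.7]{BKW} to the functor
$E({-}\otimes\Perf V)$ on stable $\infty$-categories.  The assumption made there
that the invariant be lax monoidal was removed by Reis~\cite{Reis}.

\begin{proposition}
  \label{pro:finite_family}
  Let~$G$ be a Farrell--Jones group.  Then the assembly map~\eqref{eq:assembly}
  for $\HAC^\lambda$ and the family of finite subgroups is an equivalence.
\end{proposition}

\begin{proof}
  The argument is the one used for homotopy K-theory in~\cite{BL}.  By
  Theorem~\ref{the:localising} and the transitivity principle for assembly maps,
  we may assume that~$G$ is infinite and virtually cyclic.  Then~$G$ acts properly
  on a line, and it is of the form $K\rtimes\Z$ or $K_1*_KK_2$ with finite groups
  $K,K_1,K_2$.

  In the first case, the source of the assembly map is the mapping torus of the
  action of~$\Z$ on $\HAC^\lambda(V[K])$.  By the twisted Bass--Heller--Swan
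  decomposition~\cite{KK}, its cone is the sum of the reduced values of
  $\HAC^\lambda$ on two twisted polynomial algebras over~$V[K]$.  These vanish by
  Theorem~\ref{the:localising} because the algebras are $\N$-graded.

  In the second case, the source is the homotopy pushout of
  $\HAC^\lambda(V[K_1])$ and $\HAC^\lambda(V[K_2])$ along $\HAC^\lambda(V[K])$.  The
  cone of the assembly map is a Waldhausen Nil-term.  It vanishes for any
  homotopy invariant localising invariant by \cite[Theorem~C]{LT:pushouts}.
\end{proof}

It remains to treat finite groups.  Let~$\cC$ be a $V$-linear category
concentrated in degree~$0$ for which $\HH_0(\cC)$ is free of finite rank.  Sending
a closed path in~$Q\cC$ to the class of its image in~$\cC$, and $1$-forms to~$0$,
defines a natural chain map
\[
  \tr\colon\HAC^\lambda(\cC)\to\HH_0(\cC)\otimes F,
\]
where the target is placed in even degree.  If~$E$ is an algebra of finite rank,
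then there is also an obvious trace on $\CC^\lambda(E)$.  Here all choices of
lengths give the same completion, and we may give $E^{\otimes j}$ the length~$j$.
The zigzag in Proposition~\ref{pro:bicomplex} preserves these traces up to sign
because $d(a\eps)=a$ for a cycle~$a$ of degree~$0$.

An element of a group is \emph{$p$-regular} if its order is finite and not
divisible by~$p$.  If $p=0$, then this only means that the order is finite.

\begin{proposition}
  \label{pro:finite}
  Let~$H$ be a finite group.  If $p>0$, then assume $\lambda\ge1$.  The trace
  induces a quasi-isomorphism from $\HAC^\lambda(V[H])$ to the $F$-vector space
  spanned by the $p$-regular conjugacy classes of~$H$.
\end{proposition}

\begin{proof}
  Let~$H_+$ be the monoid obtained by adjoining a new unit to~$H$, so that
  $V[H_+]=V[H]^+$.  By Proposition~\ref{pro:bicomplex}, we may work with
  $\CC^\lambda(V[H_+])$.  Sorting the tensors $h_1\otimes\dotsb\otimes h_j$ by the
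  conjugacy class of their product splits this into a summand for the new unit
  and summands~$Z_{(g)}$ for the conjugacy classes of~$H$.  We must show that
  $Z_{(g)}$ is acyclic unless~$g$ is $p$-regular, and that the trace
  $Z_{(g)}\to F$ is a quasi-isomorphism otherwise.

  Let~$C$ be the subgroup generated by~$g$, and let~$\cG$ be the action category
  of~$H_+$ on~$H/C$.  Consider the tuples $(h_1,\dotsc,h_j;yC)$ with
  $y^{-1}h_1\dotsm h_jy=g$.  They form a union of components of the cyclic nerve
  of~$\cG$.  So they span a direct summand~$\tilde Z$ of $\CC^\lambda(V[\cG])$,
  where $V[\cG]$ is the category algebra.  Forgetting~$yC$ is a covering of cyclic
  sets with $[Z_H(g):C]$ sheets.  Averaging over the sheets shows that the map
  $\tilde Z\to Z_{(g)}$ has a section.  It preserves the trace.  So it suffices to
  prove our claims for~$\tilde Z$.

  Let~$g$ be $p$-regular.  The algebra $V[\cG]^+$ is a product of a matrix
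  algebra over~$V[C]$ and copies of~$V$.  After a finite unramified extension
  of~$V$, it becomes a product of matrix algebras over the ground ring.  Such an
  extension changes $\HAC^\lambda$ only by extension of scalars.  So the trace on
  $\CC^\lambda(V[\cG]^+)$ is a quasi-isomorphism by Theorem~\ref{the:localising}
  and Proposition~\ref{pro:bicomplex}.  Since $V[\cG]$ is unital, it is a retract
  of $V[\cG]^+$.  So the same holds for $\CC^\lambda(V[\cG])$, and then for its
  summand~$\tilde Z$.

  Now let~$p$ divide the order of~$g$.  The cyclic group $\Z/j$ acts on our tuples
  by rotation.  If a tuple is fixed by the subgroup of order~$m$, then~$g$ is an
  $m$th power in~$C$, and so $p\nmid m$.  Hence the tuples span a projective
  $V[\Z/j]$-module.  Therefore, the part of the boundary map that consists of
  $1-t$ and $\sum_{i<j}t^i$ has a contracting homotopy~$h$ that is defined
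  over~$V$ and preserves~$j$.  Then $\partial h+h\partial=1+f$, where~$f$ is
  defined over~$V$ and lowers~$j$ by one.  The norm of~$f^k$ is at most a constant
  times $(\lambda\rho)^{-k}$, and $\lambda\rho>1$.  So $h\sum_k(-f)^k$ converges
  to a contracting homotopy for~$\tilde Z$.
\end{proof}

\begin{theorem}
  \label{the:groups}
  Let~$G$ be a Farrell--Jones group.  For $i\in\Z/2$,
  \[
    \HA_i(\resf[G])\cong\HA_i(V[G]^\dagger)
    \cong\bigoplus_{(g)}\ \bigoplus_{n\equiv i\bmod 2}H_n(Z_G(g);F),
  \]
  where $(g)$ runs through the conjugacy classes of $p$-regular elements.  In
  particular, if~$G$ is torsion-free, then
  $\HA_i(\resf[G])\cong\bigoplus_{n\equiv i\bmod 2}H_n(G;F)$.
\end{theorem}

\begin{proof}
  Let $\lambda\ge1$ if $p>0$.  For a finite subgroup~$H$, the $p$-regular
  conjugacy classes in the groupoid $G\ltimes G/H$ are parametrised by
  $\coprod_{(g)}Z_G(g)\backslash(G/H)^g$.  By Proposition~\ref{pro:finite}, the
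  trace is a quasi-isomorphism
  \[
    \HAC^\lambda(V[G\ltimes G/H])\to
    \bigoplus_{(g)}F\bigl[Z_G(g)\backslash(G/H)^g\bigr].
  \]
  It is natural in~$G/H$ and compatible with change of~$\lambda$.  Let
  $\underline{E}G$ be the classifying space for proper actions.  By
  Proposition~\ref{pro:finite_family}, the homology of $\HAC^\lambda(V[G])$ is the
  Bredon homology of $\underline{E}G$ for this coefficient system, graded by
  parity.  That is, it equals
  \[
    \bigoplus_{(g)}H_*\bigl(Z_G(g)\backslash(\underline{E}G)^g;F\bigr)
    \cong\bigoplus_{(g)}H_*(Z_G(g);F),
  \]
  because $(\underline{E}G)^g$ is contractible and $Z_G(g)$ acts on it with finite
  stabilisers.  In particular, the maps in the tower $(\HAC^\lambda(V[G]))_\lambda$
  are eventually quasi-isomorphisms.  So its homotopy limit has the same homology.

  Now apply Theorem~\ref{the:flat} to the admissible algebra $V[G]$ of
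  Example~\ref{exa:group} and to the zero algebra, and take fibres.  By excision
  (\cite[Theorem~5.1]{CMM} and~\ref{HA3}), this gives
  \[
    \bigl(\HAC^\lambda(V[G])\bigr)_\lambda\simeq\HAC(V[G]^\dagger)
    \simeq\HAC(\resf[G]).\qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
A.~Bartels and W.~L\"uck, \emph{Isomorphism conjecture for homotopy K-theory and
groups acting on trees}, J. Pure Appl. Algebra \textbf{205} (2006), 660--696.

\bibitem{BGT}
A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of
higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{BKW}
U.~Bunke, D.~Kasprowski and C.~Winges, \emph{On the Farrell--Jones conjecture for
localising invariants}, arXiv:2111.02490.

\bibitem{Burghelea}
D.~Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math.
Helv. \textbf{60} (1985), 354--365.

\bibitem{Cohn}
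L.~Cohn, \emph{Differential graded categories are $k$-linear stable infinity
categories}, arXiv:1308.2587.

\bibitem{CCMT}
G.~Corti\~nas, J.~Cuntz, R.~Meyer and G.~Tamme, \emph{Nonarchimedean bornologies,
cyclic homology and rigid cohomology}, Doc. Math. \textbf{23} (2018), 1197--1245.

\bibitem{CMM}
G.~Corti\~nas, R.~Meyer and D.~Mukherjee, \emph{Non-Archimedean analytic cyclic
homology}, Doc. Math. \textbf{25} (2020), 1353--1419; arXiv:1912.09366.

\bibitem{CQ}
J.~Cuntz and D.~Quillen, \emph{Cyclic homology and nonsingularity}, J. Amer.
Math. Soc. \textbf{8} (1995), 373--442.

\bibitem{DL}
J.~F. Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in
isomorphism conjectures in K- and L-theory}, K-Theory \textbf{15} (1998),
201--252.

\bibitem{Drinfeld}
V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272}
(2004), 643--691.

\bibitem{Efimov}
A.~I. Efimov, \emph{Rigidity of the category of localizing motives},
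arXiv:2510.17010.

\bibitem{FT}
B.~L. Feigin and B.~L. Tsygan, \emph{Additive K-theory}, in: K-theory, arithmetic
and geometry, Lecture Notes in Math. 1289, Springer, 1987, 67--209.

\bibitem{Goodwillie}
T.~G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace},
Topology \textbf{24} (1985), 187--215.

\bibitem{Keller}
B.~Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl.
Algebra \textbf{136} (1999), 1--56.

\bibitem{KK}
D.~Kirstein and C.~Kremer, \emph{A twisted Bass--Heller--Swan decomposition for
localising invariants}, arXiv:2410.22877.

\bibitem{LT:pullbacks}
M.~Land and G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. (2)
\textbf{190} (2019), 877--930.

\bibitem{LT:pushouts}
M.~Land and G.~Tamme, \emph{On the K-theory of pushouts}, arXiv:2304.12812.

\bibitem{LV}
J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss.
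346, Springer, 2012.

\bibitem{MM}
R.~Meyer and D.~Mukherjee, \emph{Analytic cyclic homology in positive
characteristic}, Ann. K-Theory \textbf{8} (2023); arXiv:2109.01470.

\bibitem{MM:local}
R.~Meyer and D.~Mukherjee, \emph{Local cyclic homology for nonarchimedean Banach
algebras}, arXiv:2204.00508.

\bibitem{Mukherjee}
D.~Mukherjee, \emph{Homological algebra for nonarchimedean completions of group
algebras}, arXiv:2311.10843.

\bibitem{PV}
A.~Petrov and V.~Vologodsky, \emph{On the periodic topological cyclic homology of
a DG category in characteristic~$p$}, arXiv:1912.03246.

\bibitem{Puschnigg:KK}
M.~Puschnigg, \emph{The Kadison--Kaplansky conjecture for word-hyperbolic groups},
Invent. Math. \textbf{149} (2002), 153--194.

\bibitem{Puschnigg:local}
M.~Puschnigg, \emph{Diffeotopy functors of ind-algebras and local cyclic
cohomology}, Doc. Math. \textbf{8} (2003), 143--245.

\bibitem{Quillen}
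D.~Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES
\textbf{68} (1988), 139--174.

\bibitem{Reis}
J.~F. Reis, \emph{An improvement of the Farrell--Jones conjecture for localising
invariants}, arXiv:2211.15523.

\bibitem{Rickard}
J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc.
(2) \textbf{43} (1991), 37--48.

\bibitem{Tamme}
G.~Tamme, \emph{Excision in algebraic K-theory revisited}, Compos. Math.
\textbf{154} (2018), 1801--1814.

\bibitem{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of
derived categories}, in: The Grothendieck Festschrift III, Progr. Math. 88,
Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
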